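\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Center manifolds of networks by a cellwise cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hidden symmetries of a homogeneous coupled cell network are in general noninvertible, and they need not preserve any bump function. Nijholt, Rink and Sanders proved that they nevertheless survive center manifold reduction. We give a short proof of their theorem. The nonlinearity is composed with a cut-off that acts on each cell separately, so that symmetry is automatic and the only estimate needed is the chain rule. The reduced equations and the center manifolds of all quotient networks are then obtained from one equivariant retraction. The same argument proves a local center manifold theorem for the quiver of quotient networks, which Nijholt, Rink and Schwenker left open.
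\end{abstract}

\section{Introduction}\label{intro}

When a synchronous steady state of a network loses stability, the solutions that emerge are strongly constrained by the way the cells are connected. These solutions lie on a local center manifold. To predict them, one needs to know how much of the network structure is left on that manifold.

Network structure can be described by the groupoid formalism \cite{groupoid} or by graph fibrations \cite{DL}. For homogeneous networks, Rink and Sanders \cite{RS} found a description by \textit{hidden symmetry}, see also \cite{fibr}. They attach to the network a \textit{fundamental network}, on which a vector field is admissible precisely when it commutes with a finite monoid of linear maps. The purpose of this paper is to give a simpler proof of the following theorem of Nijholt, Rink and Sanders \cite[Theorem 1.1]{NRS}.

\begin{thr}\label{main}
Consider a fundamental network with monoid $\Sigma$, and an admissible vector field $\Gamma$ of class $C^k$, $1\le k<\infty$, which may depend on parameters. At every fully synchronous steady state, $\Gamma$ has a $C^k$ local center manifold $\mathcal{M}^c$ with the following properties.
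\begin{itemize}
\item Every element of $\Sigma$ maps $\mathcal{M}^c$ into itself.
\item The dynamics on $\mathcal{M}^c$ is $\Sigma$-equivariant. It is equivariantly conjugate to the restriction of an admissible vector field to an open part of the center subspace.
\item The intersection of $\mathcal{M}^c$ with any robust synchrony space is a local center manifold of the corresponding quotient network.
\end{itemize}
\end{thr}

\noindent The precise versions of this result, Theorems 5.1 and 6.1 of \cite{NRS}, are contained in theorems \ref{sym} and \ref{sync} below. The only theorem that we quote is the classical global center manifold theorem, in the form in which \cite{NRS} quotes it. It involves neither networks nor symmetry.

The classical theorem requires a globally small nonlinearity $G$, and the difficulty is to arrange this without destroying the symmetry. For a compact group one multiplies $G$ by an invariant bump function, but a monoid may not have one. In \cite{NRS}, $G$ is therefore written in terms of a response function, this function is multiplied by a bump function, and the vector field that it generates is estimated component by component. We instead \textit{compose} $G$ with a map that cuts off every coordinate separately. The symmetries only copy coordinates, so they commute with this map.

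A second simplification concerns the reduction itself. In \cite{NRS} it passes through a description of the center subspace of the system with parameters, followed by two successive conjugations. We only use the hyperbolic subspace, which is not affected by parameters. Moving points along it gives an equivariant retraction onto the center manifold, from which all the conclusions can be read off.

Cutting off by composition is a known device in infinite dimensions. Belitskii and Rayskin \cite{BR} use bounded maps that equal the identity near zero, which they call \textit{blid maps}, on Banach spaces without smooth bump functions. Faye and Scheel \cite{FS} compose a nonlocal nonlinearity with a pointwise cut-off, and use that this commutes with translations. Our observation is that such a cut-off also commutes with the noninvertible symmetries of networks. We keep two short arguments from the earlier work and include their proofs: lemma \ref{adm} is from \cite{RS} and is applied to synchrony as in \cite{NRS}, and lemma \ref{nat} is the usual uniqueness argument, as in \cite[Lemma 5.2]{NRS} and \cite[Theorem 8.2]{quiver}.

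Section \ref{example} shows the idea in an example, and Section \ref{networks} fixes the setting. The cut-off is constructed in Section \ref{cutoff}. Sections \ref{symmetry} and \ref{synchrony} treat symmetry and synchrony, and complete the proof of theorem \ref{main}. In Section \ref{other} we apply the same argument to a question from \cite{quiver}.

\section{An example}\label{example}

Network {\bf A} of \cite{NRS} is governed by the equations
\[
\dot x_1=f(x_1,x_2,x_3)\,,\qquad \dot x_2=f(x_2,x_3,x_3)\,,\qquad \dot x_3=f(x_3,x_3,x_3)\,,
\]
which have the symmetry $A(x_1,x_2,x_3)=(x_2,x_3,x_3)$. A function $\chi$ with $\chi\circ A=\chi$ satisfies $\chi(x)=\chi(A^2x)=\chi(x_3,x_3,x_3)$. It is constant on planes, so it cannot be a bump function. In contrast, the map
\[
(x_1,x_2,x_3)\mapsto (s(x_1),s(x_2),s(x_3))
\]
commutes with $A$ for every function $s:\R\to\R$. If $s$ is the identity near $0$ and takes only small values, then composing a nonlinearity with this map leaves it unchanged near the origin and makes it small everywhere. The result need not have compact support, but the center manifold theorem does not ask for that.

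\section{Fundamental networks and their quotients}\label{networks}

Let $\Sigma$ be a finite monoid with unit $e$, and let $V=\R^d$ be the phase space of a cell. The \textit{fundamental network} of $\Sigma$ has phase space $V^\Sigma$. Its symmetries $A_\sigma$ and its \textit{admissible} vector fields $\Gamma_f$ are given by
\begin{equation}
(A_\sigma x)_\tau:=x_{\tau\sigma}\,,\qquad \Gamma_f(x)_\sigma:=f(A_\sigma x)\,,
\end{equation}
where $\sigma,\tau\in\Sigma$ and $f:V^\Sigma\to V$ is any function. Note that $A_\sigma A_\tau=A_{\sigma\tau}$.

\begin{lem}\label{adm}
A map $H:V^\Sigma\to V^\Sigma$ is admissible if and only if it commutes with every $A_\sigma$. In that case $H=\Gamma_{H_e}$.
\end{lem}

\begin{proof}
We have $\Gamma_f(A_\tau x)_\sigma=f(A_{\sigma\tau}x)=(A_\tau\Gamma_f(x))_\sigma$. Conversely, if $H$ commutes with $A_\sigma$, then $H(x)_\sigma=(A_\sigma H(x))_e=H_e(A_\sigma x)$.
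\end{proof}

\noindent A \textit{synchrony space} $S\subset V^\Sigma$ is a subspace defined by equations of the form $x_\sigma=x_\tau$. It is \textit{robust} if every $\Gamma_f$ maps it into itself. Identifying the cells that are synchronous on a robust $S$ produces a \textit{quotient network}, whose vector field is $\Gamma_f|_S$.

\begin{remk}
Suppose that $\Sigma$ is the monoid of input maps of a homogeneous network. The vector field of that network is $\gamma_f(y)_p=f(\iota_py)$, where $(\iota_py)_\sigma:=y_{\sigma(p)}$ lists the inputs of cell $p$. From $A_\sigma\iota_p=\iota_{\sigma(p)}$ we get $\Gamma_f\circ\iota_p=\iota_p\circ\gamma_f$. If every cell is an input of $p$, then $\iota_p$ is injective. It then identifies the network with the quotient given by $S=\{x_\sigma=x_\tau \text{ whenever } \sigma(p)=\tau(p)\}$. \hfill$\triangle$
\end{remk}

\noindent We let $f$ depend on a parameter $\la\in\Lambda:=\R^l$, $l\geq 0$, which we treat as a variable. Thus we work on $Z:=V^\Sigma\times\Lambda$ with the \textit{augmented} vector field and symmetries
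\begin{equation}
\ul{\Gamma}_f(x,\la):=(\Gamma_f(x,\la),0)\,,\qquad \ul{A}_\sigma(x,\la):=(A_\sigma x,\la)\,.
\end{equation}
A map $H:Z\to Z$ is called \textit{equivariant} if it commutes with every $\ul{A}_\sigma$. By lemma \ref{adm}, its $V^\Sigma$-component is then admissible for each fixed $\la$. Hence
\begin{equation}\label{preserve}
H(S\times\Lambda)\subset S\times\Lambda\quad\text{for every equivariant $H$ and every robust $S$.}
\end{equation}

\section{A cut-off for networks}\label{cutoff}

We give $\R^m$ the maximum norm. For a linear map $L$ on $\R^m$, let $X_c$ be the \textit{center subspace}, belonging to the eigenvalues on the imaginary axis, and let $X_h$ be the \textit{hyperbolic subspace}, belonging to the other eigenvalues. We write $\pi_c,\pi_h$ for the projections of $\R^m=X_c\oplus X_h$. The following classical result is proved in \cite{V}.

\begin{thr}[{\bf Global center manifold}]\label{classical}
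For every $L$ and every integer $k\geq1$ there is an $\epsilon>0$ with the following property. Let $F=L+G$, where $G:\R^m\to\R^m$ is $C^k$ and satisfies $G(0)=0$, $DG(0)=0$ and
\[
\sup\|D^jG\|<\infty\quad(0\le j\le k)\,,\qquad \sup\|DG\|<\epsilon\,.
\]
Denote the flow of $F$ by $\phi^t$. Then the flow-invariant set
\begin{equation}\label{M}
M:=\{z\in\R^m:\ \sup_{t\in\R}\|\pi_h\phi^t(z)\|<\infty\}
\end{equation}
is the graph of a $C^k$ map $\psi:X_c\to X_h$ with $\psi(0)=0$ and $D\psi(0)=0$.
\end{thr}

\noindent If a vector field agrees with such an $F$ on an open neighborhood $U$ of $0$, then $M\cap U$ is a \textit{local center manifold} for it. Indeed, $M\cap U$ is locally invariant, is tangent to $X_c$ at $0$, and contains every solution that stays in $U$ for all time.

Fix a smooth function $s:\R\to\R$ with compact support, such that $s(t)=t$ for $|t|\le1$. For $\rho>0$ we define
\begin{equation}
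s_\rho(z_1,\dots,z_m):=\big(\rho\, s(z_1/\rho),\dots,\rho\, s(z_m/\rho)\big)\,.
\end{equation}
This map is the identity on the cube $U_\rho:=\{\|z\|<\rho\}$.

\begin{lem}\label{cut}
Let $F=L+G$ be a $C^k$ vector field near $0\in\R^m$, with $F(0)=0$ and $L=DF(0)$. For all small $\rho>0$, the vector field
\begin{equation}
F_\rho:=L+G\circ s_\rho
\end{equation}
satisfies the conditions of theorem \ref{classical} and agrees with $F$ on $U_\rho$. If $F=\ul{\Gamma}_f$, then $F_\rho$ is equivariant and every $\ul{A}_\sigma$ maps $U_\rho$ into itself.
\end{lem}

\begin{proof}
Let $C$ be a bound for $|s|$ and $|s'|$. The map $s_\rho$ has bounded derivatives of every order. Its values lie in the compact cube $\{\|z\|\le C\rho\}$, which is inside the domain of $G$ for small $\rho$. By the chain rule, $G\circ s_\rho$ and its first $k$ derivatives are bounded, and
\[
\sup\|D(G\circ s_\rho)\|\le C\max_{\|z\|\le C\rho}\|DG(z)\|\to0\quad\text{as }\rho\to0\,.
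\]
This proves the first claim. Next, $\ul{A}_\sigma$ only copies coordinates, so it commutes with $s_\rho$ and does not increase the norm. If $F=\ul{\Gamma}_f$, then $\ul{A}_\sigma$ commutes with $F$, hence with $L$ and $G$, and hence with $F_\rho$.
\end{proof}

\section{Symmetry of the reduced vector field}\label{symmetry}

Let $V^\Sigma=W_c\oplus W_h$ be the splitting into the center and hyperbolic subspaces of $J:=D_x\Gamma_f(0,0)$. Let $P_c$ be the projection onto $W_c$ along $W_h$, and put
\[
P(x,\la):=(P_cx,\la)\,.
\]
Every $A_\sigma$ commutes with $J$ and so preserves $W_c$ and $W_h$. Thus $P$ is equivariant.

\begin{thr}\label{sym}
Suppose that $F=\ul{\Gamma}_f$ satisfies the conditions of theorem \ref{classical}. Then every $\ul{A}_\sigma$ maps $M$ into itself, and $P|_M:M\to W_c\times\Lambda$ is a $C^k$ diffeomorphism. It conjugates $F|_M$ to a system
\[
\dot x=R(x,\la)\,,\qquad\dot\la=0\,,
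\]
in which $R:W_c\times\Lambda\to W_c$ is $C^k$ and has the following properties.
\begin{itemize}
\item $R(0,0)=0$ and $D_xR(0,0)=J|_{W_c}$. In particular, the spectrum of $D_xR(0,0)$ lies on the imaginary axis.
\item $R(A_\sigma x,\la)=A_\sigma R(x,\la)$ for all $\sigma\in\Sigma$.
\item There is a $C^k$ function $r:Z\to V$ with $R(P_cx,\la)=\Gamma_r(x,\la)$ on $Z$.
\end{itemize}
\end{thr}

\noindent The proof uses that $M$, being a graph over $X_c$, meets each coset $z+X_h$ in exactly one point. This point is
\begin{equation}
\Phi(z):=\pi_cz+\psi(\pi_cz)\,.
\end{equation}
So $\Phi$ is a $C^k$ retraction onto $M$, with $\Phi(0)=0$ and $D\Phi(0)=\pi_c$.

\begin{lem}\label{nat}
Let $F$ and $F'$ satisfy the conditions of theorem \ref{classical}, with retractions $\Phi$ and $\Phi'$. If $B$ is linear and $B\circ F=F'\circ B$, then $B\circ\Phi=\Phi'\circ B$.
\end{lem}

\begin{proof}
The map $B$ intertwines the flows and the linearisations, and therefore also the projections $\pi_h$ and $\pi_h'$. It thus sends an orbit with bounded hyperbolic part to another such orbit, so $B(M)\subset M'$. Now $B\Phi(z)$ lies both in $M'$ and in $Bz+X_h'$, which means that it equals $\Phi'(Bz)$.
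\end{proof}

\begin{proof}[Proof of theorem \ref{sym}]
By lemma \ref{nat}, $\Phi$ is equivariant, so its image $M$ is preserved by every $\ul{A}_\sigma$.

The map $L=DF(0)$ takes values in $V^\Sigma\times\{0\}$ and acts there as $J$. Since $X_h=L(X_h)$, it follows that
\[
X_h=W_h\times\{0\}=\ker P\,.
\]
So $P$, like $\Phi$, selects one point from each coset of $X_h$. Consequently
\begin{equation}\label{inverse}
P\circ\Phi=P\qquad\text{and}\qquad\Phi\circ P=\Phi\,.
\end{equation}
Thus $P|_M$ and $\Phi|_{W_c\times\Lambda}$ are mutually inverse, and they conjugate $F|_M$ to the restriction of $P\circ F\circ\Phi$ to $W_c\times\Lambda$.

The composition $P\circ F\circ\Phi:Z\to Z$ is $C^k$ and equivariant, and its $\Lambda$-component is zero. By lemma \ref{adm} it equals $\ul{\Gamma}_r$ for a $C^k$ function $r$. Hence $R=\Gamma_r|_{W_c\times\Lambda}$, which together with \eqref{inverse} gives the last two properties. The first holds because $\Phi(0)=0$ and because $D\Phi(0)$ is the identity on $W_c\times\{0\}\subset X_c$.
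\end{proof}

\section{Synchrony and quotient networks}\label{synchrony}

The retraction $\Phi$ also locates the center manifolds of the quotients.

\begin{thr}\label{sync}
In the situation of theorem \ref{sym}, let $S$ be a robust synchrony space and write $\ul{S}:=S\times\Lambda$. For every $\la_0\in\Lambda$, the projection $P$ restricts to a bijection
\[
M\cap(S\times\{\la_0\})\to(W_c\cap S)\times\{\la_0\}\,.
\]
Moreover, $M\cap\ul{S}$ is the center manifold of $F|_{\ul{S}}$. That is, it is the set \eqref{M} for this vector field, and it is the graph of $\psi$ over the center subspace of $L|_{\ul{S}}$.
\end{thr}

\begin{proof}
The maps $P$ and $\Phi$ are equivariant, so they preserve $\ul{S}$ by \eqref{preserve}. They also preserve $\la$, because they move points along $X_h=W_h\times\{0\}$. As they are inverse bijections between $M$ and $W_c\times\Lambda$, the first claim follows.

The equivariant maps $L$ and $\pi_c$ preserve $\ul{S}$ too. The center and hyperbolic subspaces of $L|_{\ul{S}}$ are $X_c\cap\ul{S}$ and $X_h\cap\ul{S}$, so the set \eqref{M} for $F|_{\ul{S}}$ is $M\cap\ul{S}$. Finally, $\pi_c$ and $\Phi$ are inverse bijections between $M$ and $X_c$. Hence $M\cap\ul{S}=\Phi(X_c\cap\ul{S})$, which is the graph of $\psi=\Phi-\Id:X_c\cap\ul{S}\to X_h\cap\ul{S}$.
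\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
A fully synchronous point is fixed by every $A_\sigma$ and lies in every synchrony space. After a translation we may therefore assume that the steady state is $(x,\la)=(0,0)$. Apply lemma \ref{cut} to the augmented vector field $F$ of $\Gamma$. The resulting $F_\rho$ is equivariant and has zero $\Lambda$-component, so by lemma \ref{adm} it is again an augmented admissible vector field. Theorems \ref{sym} and \ref{sync} thus apply to its center manifold $M$, and we put
\[
\mathcal{M}^c:=M\cap U_\rho\,.
\]
Because $F=F_\rho$ on $U_\rho$, this is a local center manifold of $F$, and $\mathcal{M}^c\cap\ul{S}$ is one of $F|_{\ul{S}}$ for every robust $S$. Both $M$ and $U_\rho$ are $\Sigma$-invariant, hence so is $\mathcal{M}^c$. The equivariant map $P$ conjugates $F|_{\mathcal{M}^c}$ to the restriction of $\ul{\Gamma}_r$ to $P(\mathcal{M}^c)$, which is a $\Sigma$-invariant open neighborhood of $0$ in $W_c\times\Lambda$.
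\end{proof}

\section{Other networks}\label{other}

Our cut-off makes no use of response functions. It therefore applies to vector fields of which only the symmetries are known. Let us call $B:\R^m\to\R^{m'}$ a \textit{copying map} if $(Bz)_i=z_{\beta(i)}$ for some function $\beta:\{1,\dots,m'\}\to\{1,\dots,m\}$.

\begin{thr}\label{general}
Let $F_v$ be finitely many $C^k$ vector fields on spaces $\R^{m_v}$, with steady states $z_v$. They have $C^k$ local center manifolds $\mathcal{M}^c_v$ at $z_v$ with the following property. Every copying map $B$ that satisfies $Bz_v=z_w$ and $B\circ F_v=F_w\circ B$ sends $\mathcal{M}^c_v$ into $\mathcal{M}^c_w$, and intertwines the reduced vector fields on the center subspaces.
\end{thr}

\begin{proof}
Translate each $z_v$ to $0$, which does not affect the relation $B\circ F_v=F_w\circ B$. Choose one $\rho$ for which lemma \ref{cut} applies to all $F_v$, and let $\mathcal{M}^c_v$ be the part of the center manifold of $(F_v)_\rho$ in $U_\rho$. Since $B\circ s_\rho=s_\rho\circ B$, the map $B$ intertwines $(F_v)_\rho$ and $(F_w)_\rho$. By lemma \ref{nat} it intertwines the retractions $\Phi$, and thus also the reduced vector fields $\pi_c\circ F_\rho\circ\Phi$. As $B$ does not increase the norm, it sends $\mathcal{M}^c_v$ into $\mathcal{M}^c_w$.
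\end{proof}

\noindent A graph fibration $\varphi$ induces the linear map $(Bx)_p=x_{\varphi(p)}$ between the phase spaces of two networks \cite{DL}. This is a copying map once a basis is chosen for each type of cell. Theorem \ref{general} therefore covers all vector fields that are equivariant under the quiver ${\bf QuoQ}({\bf N})$ of quotients of a network ${\bf N}$, whether or not they are admissible. In \cite[Section 8]{quiver} the global theorem is proved for every quiver, while the local theorem for ${\bf QuoQ}({\bf N})$ is left open.

\begin{remk}
The argument does not settle the local problem for arbitrary linear symmetries, which is also raised in \cite{quiver}. For instance, a continuous map of $\R^2$ that commutes with the three maps sending $(x,y)$ to $(x,0)$, $(y,0)$ and $(x+y,0)$ has the form $(a(x),a(y))$ with $a$ additive. It is therefore linear, and no analogue of $s_\rho$ exists for these symmetries. \hfill$\triangle$
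\end{remk}

\begin{thebibliography}{9}

\bibitem{BR} G. Belitskii and V. Rayskin, \emph{A new method of extension of local maps of Banach spaces. Applications and examples}, arXiv:1706.08513.

\bibitem{DL} L. DeVille and E. Lerman, \emph{Modular dynamical systems on networks}, J. Eur. Math. Soc. \textbf{17} (2015); arXiv:1303.3907.

\bibitem{FS} G. Faye and A. Scheel, \emph{Center manifolds without a phase space}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1611.07487.

\bibitem{groupoid} M. Golubitsky and I. Stewart, \emph{Nonlinear dynamics of networks: the groupoid formalism}, Bull. Amer. Math. Soc. \textbf{43} (2006), 305--364.

\bibitem{fibr} E. Nijholt, B. Rink and J. Sanders, \emph{Graph fibrations and symmetries of network dynamics}, J. Differential Equations \textbf{261} (2016); arXiv:1410.6021.

\bibitem{NRS} E. Nijholt, B. Rink and J. Sanders, \emph{Center manifolds of coupled cell networks}, SIAM J. Math. Anal. \textbf{49} (2017), 4117--4148; see also SIAM Rev. \textbf{61} (2019). Theorem numbers refer to arXiv:1603.08888.

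\bibitem{quiver} E. Nijholt, B. Rink and S. Schwenker, \emph{Quiver representations and dimension reduction in dynamical systems}, SIAM J. Appl. Dyn. Syst. \textbf{19} (2020); arXiv:2006.08073.

\bibitem{RS} B. Rink and J. Sanders, \emph{Coupled cell networks and their hidden symmetries}, SIAM J. Math. Anal. \textbf{46} (2014); arXiv:1304.1460.

\bibitem{V} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported \textbf{2} (1989), 89--169.

\end{thebibliography}

\end{document}
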